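# Domains of attraction of randomly trapped random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for a randomly trapped random walk in an i.i.d. landscape to have a scaling limit. On $\mathbb Z$, we determine the domain of attraction of every process in the classification of Ben Arous, Cabezas, Černý and Royfman. We also show that each of these processes occurs and determines its parameters. In dimension $d\ge2$, we give a criterion valid for an arbitrary skeleton walk, and prove that annealed convergence implies almost sure quenched convergence, as conjectured by Černý and Wassmer. As an application, we treat critical lines of the transparent traps model and the comb model.

## 1. Introduction

This paper determines which random trapping landscapes give rise to a scaling limit, and which limit each of them produces.

Let $Y$ be a random walk on $\mathbb Z^d$ started at $0$, called the skeleton. Let $\pi=(\pi_x)$ be i.i.d. random probability measures on $(0,\infty)$, independent of $Y$. Each visit to $x$ lasts a time sampled afresh from $\pi_x$. The clock $S(k)$ is the sum of the first $k$ holding times, and the randomly trapped random walk (RTRW) is
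$$X_t=Y_k\qquad\text{for } S(k)\le t<S(k+1).$$
We write $P^\pi,E^\pi$ for the quenched law and expectation, and $\mathbb P,\mathbb E$ for the annealed ones.

The model was introduced by Ben Arous, Cabezas, Černý and Royfman [1]. Their main result [1, Theorem 2.8] concerns the simple random walk skeleton on $\mathbb Z$. It says that a scaling limit, if there is one, is either a Brownian motion or a mixture of a fractional kinetics (FK) process and a spatially subordinated Brownian motion (SSBM). The SSBMs include the diffusion of Fontes, Isopi and Newman [6]. Sufficient conditions for convergence to Brownian motion, FK processes and SSBMs are given in [1], and the last of these is extended in [2]. The domains of attraction are explicitly left aside in [1, Section 7].

Our first result turns this classification into an equivalence. Two conditions on the Laplace transform of $\pi_0$ decide whether a limit exists, and they identify it. The main new step is that the law of the limit determines all the characteristics of the traps. We prove this by differentiating the conditional Laplace transform of the clock at inverse local times.

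For $d\ge2$, Černý and Wassmer [5] showed that only Brownian motion and FK processes can appear, and gave sufficient conditions for annealed convergence. They conjectured [5, Section 1] that annealed convergence of the clock implies quenched convergence, and singled out low dimensions as the difficult case. Quenched results were known for particular landscapes, notably the Bouchaud trap model [3, 12]. For that model with a general skeleton, Fontes and Mathieu [7] obtained convergence in probability over the environment under an intersection condition.

We give a necessary and sufficient condition here too, and prove the conjecture for every skeleton that is genuinely at least two-dimensional. No moment assumption is made on the steps or on the traps. The restriction on the dimension is needed, since for the biased walk on $\mathbb Z$ convergence may be only annealed [7].

Several tools are borrowed. Averaging over the landscape given the skeleton is the method of Kesten and Spitzer [9]. Lemma 5.3 adapts Khintchine's canonical measure for triangular arrays, and the first part of Lemma 4.3 is Lamperti's argument [10]. The block decomposition in Proposition 6.2 is familiar from the study of the range [11]. Quenched theorems are derived from concentration along sparse sequences in [4, 8, 12]. What makes that approach work for all planar walks is a fourth moment bound combined with the square summability in Lemma 6.1.

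## 2. Statement of results

A *scale* is any sequence $\rho_n>0$. Given a scale, set
$$Y^n_t=n^{-1}Y_{\lfloor n^2t\rfloor},\qquad S^n_t=\rho_nS(\lfloor n^2t\rfloor),\qquad X^n_t=n^{-1}X_{t/\rho_n}.$$
We say that $X$ *has a scaling limit* if, for some scale, $X^n$ converges in annealed law, in the $J_1$-topology, to a process $U$ with $\mathbb P(U\not\equiv0)>0$. Unlike [1, 5], we assume neither that $\rho$ is monotone nor that $U$ is unbounded.

A scale is *regularly varying of index $-\alpha$* if $\rho_m/\rho_n\to a^{-\alpha}$ whenever $m,n\to\infty$ and $m/n\to a\in(0,\infty)$. We write $\hat\pi_x(\lambda)=\int e^{-\lambda t}\pi_x(dt)$ and $\hat\pi=\hat\pi_0$.

We first describe the limits, following [1]. Let $\mathfrak F^*$ be the set of Laplace exponents of subordinators without killing, with the topology of pointwise convergence. A *characteristic pair* $(g,\mathbb F)$ consists of $g\in\mathfrak F^*$ and a measure $\mathbb F$ on $\mathfrak F^*\setminus\{0\}$ with $\int(1\wedge f(1))\,\mathbb F(df)<\infty$.

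**Definition 2.1.** Take independently a standard Brownian motion $B$ with local time $\ell$, a subordinator $V$ with exponent $g$, and a Poisson process $(x_i,f_i)$ with intensity $dx\otimes\mathbb F$. Given these, let $V^i$ be independent subordinators with exponents $f_i$. Put
$$\phi_t=V_t+\sum_iV^i_{\ell(x_i,t)},\qquad \phi^{-1}_t=\inf\{s:\phi_s>t\},\qquad U^{g,\mathbb F}=B\circ\phi^{-1}.$$

**Definition 2.2.** Let $\alpha\ge2$, $c\ge0$ and $\sigma_af(\lambda)=af(a^{-\alpha}\lambda)$. The triple $(\alpha,c,\mathbb F)$ is *admissible* if $(c\lambda^{2/\alpha},\mathbb F)$ is a nonzero characteristic pair, $\mathbb F=0$ when $\alpha=2$, and
$$\mathbb F(\sigma_aA)=a\,\mathbb F(A)\qquad\text{for all Borel }A\text{ and all }a>0.\tag{2.1}$$
The process of Definition 2.1 is then denoted $U^{\alpha,c,\mathbb F}$.

For $\alpha=2$ this process is a Brownian motion. For $\alpha>2$ it is an FK process of index $2/\alpha$ if $\mathbb F=0$, an SSBM if $c=0$, and a proper FK-SSBM mixture otherwise.

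### 2.1. Classification theorem

Let $Y$ be the simple random walk on $\mathbb Z$. For $n\ge2$, define the *canonical scale* $q_n$ as the unique solution of
$$n\,\mathbb E\big[1-\hat\pi(q_n)^n\big]=1.\tag{2.2}$$
For a scale $\rho$, and for $\mathbf y\in[0,\infty)^k$ and $\boldsymbol\lambda\in(0,\infty)^k$, put
$$\Psi_n(\lambda)=n\big(1-\hat\pi(\lambda\rho_n)\big),\qquad H_n(\mathbf y;\boldsymbol\lambda)=n\,\mathbb E\Big[1-\prod_{j=1}^k\hat\pi(\lambda_j\rho_n)^{ny_j}\Big].$$
Thus $\Psi_n$ is a random element of $\mathfrak F^*$. Let $\mathbb F$ be a measure on $\mathfrak F^*\setminus\{0\}$ that is finite on each set $\{f(1)>\delta\}$. We write $n\mathbb P(\Psi_n\in\cdot)\to\mathbb F$ if $n\mathbb E h(\Psi_n)\to\int h\,d\mathbb F$ for every bounded continuous $h$ that vanishes on $\{f(1)\le\delta\}$ for some $\delta>0$.

**Theorem 2.3.** *The following are equivalent.*

- *(a) $X$ has a scaling limit.*
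- *(b) $q$ is regularly varying and, for $\rho=q$, the sequence $H_n(\mathbf y;\boldsymbol\lambda)$ converges for all $k,\mathbf y,\boldsymbol\lambda$.*
- *(c) $q$ is regularly varying and, for $\rho=q$, we have $n\mathbb P(\Psi_n\in\cdot)\to\mathbb F$ for some $\mathbb F$.*

*Suppose these hold. Let $-\alpha$ be the index of $q$, and let*
$$c=1-\int(1-e^{-f(1)})\,\mathbb F(df).$$
*Then $(\alpha,c,\mathbb F)$ is admissible, and $X^n$ converges to $U^{\alpha,c,\mathbb F}$ for $\rho=q$. Every scale for which (a) holds is asymptotic to a positive multiple of $q$.*

*Moreover, every admissible triple arises from some i.i.d. landscape, with $\rho_n=n^{-\alpha}$, and distinct admissible triples give processes with distinct laws.*

### 2.2. Convergence to Brownian motion and to the FK process

The criterion simplifies for these two limits. For Brownian motion, the index of $q$ alone decides.

**Theorem 2.4.** *Let $Y$ be the simple random walk on $\mathbb Z$, and let $\rho=q$.*

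- *(i) $X$ has a Brownian scaling limit if and only if $q$ is regularly varying of index $-2$. In that case $X^n$ converges to standard Brownian motion.*
- *(ii) $X$ has an FK scaling limit of index $\gamma\in(0,1)$ if and only if $q$ is regularly varying of index $-2/\gamma$ and $n\mathbb P(\Psi_n(1)>\delta)\to0$ for all $\delta>0$.*
- *(iii) Suppose $X$ has a scaling limit. The quenched laws of $X^n$ converge in probability to a deterministic law if and only if $\mathbb F=0$. They do so almost surely if $\sum_kv_{2^k}<\infty$, where $v_n=n\mathbb E[(1\wedge\Psi_n(1))^2]$.*

The summability condition in (iii) is only claimed to be sufficient.

### 2.3. Higher dimensions

Now let $Y$ be any random walk on $\mathbb Z^d$ whose steps generate a subgroup of rank at least two. For real $n\ge1$, set
$$\kappa_n=\sum_{j\ge0}e^{-j/n^2}\,\mathbb P(Y_j=0),\qquad \Gamma_n(\lambda)=\mathbb E\left[\frac{1-\hat\pi(\lambda)}{1+(\kappa_n-1)(1-\hat\pi(\lambda))}\right].$$
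The function $\Gamma_n$ increases continuously from $0$ to $1/\kappa_n$, and $\kappa_n=O(\log n)$ by Lemma 6.1. For large $n$ we may therefore define the canonical scale in this setting by
$$n^2\Gamma_n(q_n)=1.$$

**Theorem 2.5.** *The following are equivalent.*

- *(a) For some scale, $S^n_1$ converges in annealed law to a finite random variable that is not almost surely zero.*
- *(b) $q$ is regularly varying.*
- *(c) There is $\alpha\ge2$ such that, for $\rho=q$ and almost every $\pi$, the finite-dimensional distributions of $S^n$ under $P^\pi$ converge to those of the subordinator $V$ with exponent $\lambda^{2/\alpha}$.*

*If $Y$ is centred with bounded steps and has Brownian limit $B$, these are also equivalent to each of the following.*

- *(d) $X$ has a scaling limit.*
- *(e) There is $\alpha\ge2$ such that, for $\rho=q$ and almost every $\pi$, $X^n$ converges under $P^\pi$ to $B\circ V^{-1}$, with $V$ as in (c) and independent of $B$.*

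*The index of $q$ is then $-\alpha$. Every scale for which (a) or (d) holds is asymptotic to a positive multiple of $q$.*

The implication (a)$\Rightarrow$(c) proves the conjecture of [5] for these skeletons. Since $S$ is monotone, nothing is lost by counting steps along the squares $n^2$.

The paper is organized as follows. Section 3 presents two examples. Section 4 relates convergence of the walk to convergence of its clock. Theorems 2.3 and 2.4 are proved in Section 5, and Theorem 2.5 in Section 6. Section 7 contains the proofs for the examples.

## 3. Examples

Both models come from [1, Section 3]. We call their parameters $a$ and $b$.

In the *transparent traps model*, $\pi_x=(1-\tau_x^{-b})\delta_1+\tau_x^{-b}\delta_{\tau_x}$. Here $a,b>0$, and the $\tau_x>1$ are i.i.d. with $\mathbb P(\tau_0>u)\sim c_0u^{-a}$.

In the *comb model*, a segment of length $N_x$ is attached to each $x\in\mathbb Z$. The lengths are i.i.d. with $\mathbb P(N_0=k)=\mathcal Z^{-1}k^{-1-a}$ for $k\ge1$. From a vertex of $\mathbb Z$, a discrete-time walk moves to a uniformly chosen neighbour. Inside a segment of length $N$ it is reflected at the tip and has an outward drift in $[0,1)$, equal to $bN^{-1}\log N$ for large $N$, where $b\ge0$. Its projection on $\mathbb Z$ is an RTRW.

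The phase diagrams in [1] exclude the two lines below. Brownian limits on them are predicted, without proof, in [1, Remarks 3.3 and 3.6].

**Theorem 3.1.** *In each of the following cases, the quenched law of $(n^{-1}X_{n^2\mu_nt})_{t\ge0}$ converges in probability to that of standard Brownian motion.*

- *(i) Transparent traps with $a+b=1$, and $\mu_n=c_0\min(2a,1)\log n$.*
- *(ii) The comb with $a=1+2b$, and $\mu_n=\mathcal Z^{-1}\log n$ if $b=0$, or $\mu_n=(2b\mathcal Z)^{-1}\log\log n$ if $b>0$.*

## 4. Convergence of processes

Given $0=t_0<\dots<t_k$ and $\boldsymbol\lambda\in(0,\infty)^k$, write
$$\mathcal E(A)=\exp\Big\{-\sum_j\lambda_j(A_{t_j}-A_{t_{j-1}})\Big\},\qquad I_j=\big[\lfloor n^2t_{j-1}\rfloor,\lfloor n^2t_j\rfloor\big).$$
Let $L(x,I)$ be the number of visits of $Y$ to $x$ at times in $I$. Then
$$E^\pi[\mathcal E(S^n)\mid Y]=\prod_x\prod_j\hat\pi_x(\lambda_j\rho_n)^{L(x,I_j)}.\tag{4.1}$$

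We write $(Y^n,S^n)\Rightarrow(B,\phi)$ for joint convergence in law of the path $Y^n$ and the finite-dimensional marginals of $S^n$. Suppose $Y^n$ converges to $B$ and $\phi$ is finite. By the continuity theorem for Laplace transforms, it is then enough to check that the expectations of $W(Y^n)\mathcal E(S^n)$ converge to those of $W(B)\mathcal E(\phi)$, for continuous $W$ with $|W|\le1$. If $\phi$ is stochastically continuous, countably many choices of $(W,\mathbf t,\boldsymbol\lambda)$ suffice.

### 4.1. The walk and its clock

In this subsection $Y$ is centred, has bounded steps and is not identically zero, and $B$ is its Brownian limit. Call $\phi$ a *regular clock* if $\phi_0=0$ and $\phi$ is almost surely finite, right-continuous, strictly increasing and unbounded. Its inverse is then continuous.

**Lemma 4.1.** *If $(Y^n,S^n)\Rightarrow(B,\phi)$ along a subsequence and $\phi$ is a regular clock, then $(X^n,S^n_1)$ converges in law to $(B\circ\phi^{-1},\phi_1)$ along that subsequence.*

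*Proof.* By Skorokhod representation, we may assume that almost surely $Y^n\to B$ locally uniformly and $S^n_u\to\phi_u$ for all rational $u$. Let $A^n_t=\inf\{u:S^n_u>t\}$. Since $\phi$ is strictly increasing, $A^n\to\phi^{-1}$ pointwise. The convergence is locally uniform, because the functions are monotone and the limit is continuous. Finally, $X^n_t=Y^n(A^n_t-n^{-2})$. ∎

**Lemma 4.2.** *There is a measurable map, not depending on $\phi$, which almost surely sends $U=B\circ\phi^{-1}$ to $(B,\phi)$ whenever $\phi$ is a regular clock.*

*Proof.* Fix a linear functional under which $B$ becomes a standard Brownian motion. Let $N_k(w,t)$ count the successive displacements of size $2^{-k}$ that this functional of a continuous path $w$ completes by time $t$. Chebyshev's inequality and the Borel–Cantelli lemma, applied to the i.i.d. exit times, show that almost surely $4^{-k}N_k(B,t)\to t$ for all $t$.

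Since $\phi^{-1}$ is continuous and starts at $0$, we have $N_k(U,t)=N_k(B,\phi^{-1}_t)$. So $U$ determines $\phi^{-1}$, hence $\phi$, and hence $B=U\circ\phi$. ∎

**Lemma 4.3.** *Suppose $X^n$ converges in annealed law to $U$, and $p=\mathbb P(U\not\equiv0)>0$. Then $\rho$ is regularly varying, and*
$$\lim_{\lambda\to0}\liminf_n\mathbb Ee^{-\lambda S^n_t}\ge p\quad\text{for every }t>0,\tag{4.2}$$
$$\lim_{\lambda\to\infty}\limsup_n\mathbb Ee^{-\lambda S^n_1}=0.\tag{4.3}$$

*Proof.* The jumps of $X^n$ are $O(1/n)$, so $U$ is continuous, with $U_0=0$. We have
$$X^m_t=(n/m)X^n_{t\rho_n/\rho_m}.$$
Suppose $m/n\to a$ and $\rho_n/\rho_m\to r\in[0,\infty]$. If $r<\infty$, then $U$ has the law of $a^{-1}U_{r\cdot}$, so $r>0$. Exchanging $m$ and $n$ excludes $r=\infty$.

If two values $r<r'$ occurred for the same $a$, then $U$ would have the law of $U_{(r/r')^j\cdot}$ for every $j$. This would force $U\equiv0$. So $r=r(a)$ is well defined. It is measurable and multiplicative, and hence a power of $a$. This proves regular variation.

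It also follows that $\sup|U|$ and $\frac12\sup|U|$ have the same law. Hence $\mathbb P(\sup|U|=\infty)=p$. Now
$$\mathbb P(S^n_t\le K)\ge\mathbb P\Big(\sup_{u\le K}|X^n_u|>M\Big)-\mathbb P\Big(\sup_{u\le t}|Y^n_u|>M\Big).$$
Letting $n$, $K$ and $M$ tend to infinity, in that order, gives (4.2). Similarly,
$$\mathbb P(S^n_1\le\delta)\le\mathbb P\Big(\sup_{u\le\delta}|X^n_u|\ge\eta\Big)+\mathbb P\Big(\sup_{u\le1}|Y^n_u|<\eta\Big).$$
Letting $n\to\infty$, then $\delta\to0$, then $\eta\to0$ gives (4.3). ∎

### 4.2. From annealed to quenched convergence

Here $Y$ is arbitrary. Let $\lambda=\max_j\lambda_j$ and $I=\bigcup_jI_j$, and put
$$Q_n=E^\pi[W(Y^n)\mathcal E(S^n)],\qquad D_x=E^\pi\big[1-\hat\pi_x(\lambda\rho_n)^{L(x,I)}\big].$$
The variable $D_x$ depends only on $\pi_x$.

**Lemma 4.4.** *There is a universal constant $C$ such that*
$$\operatorname{Var}Q_n\le4\sum_x\mathbb ED_x^2,\qquad \mathbb E(Q_n-\mathbb EQ_n)^4\le C\Big(\sum_x\mathbb ED_x^2\Big)^2+C\sum_x\mathbb ED_x^4.$$

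*Proof.* Let $Q_n^x$ be obtained from $Q_n$ by deleting the factors indexed by $x$ in (4.1). It does not depend on $\pi_x$, and $|Q_n-Q_n^x|\le D_x$. Reveal the $\pi_x$ one at a time. The martingale difference of $Q_n$ at $x$ equals that of $Q_n-Q^x_n$, so its absolute value is at most $D_x+\mathbb ED_x$. This gives the first bound.

Burkholder's inequality bounds the fourth moment by $C\,\mathbb E\big(\sum_x(D_x+\mathbb ED_x)^2\big)^2$. Expanding the square and using independence gives the second bound. ∎

**Lemma 4.5.** *Let $\rho$ be regularly varying of index $-\alpha$. Suppose that $(Y^n,S^n)\Rightarrow(B,V)$ under $\mathbb P$, where $V$ is a subordinator with exponent $\lambda^{2/\alpha}$ independent of $B$.*

- *(i) If $Q_n-\mathbb EQ_n\to0$ in probability for each $(W,\mathbf t,\boldsymbol\lambda)$, then the quenched law of $X^n$ converges in probability to that of $B\circ V^{-1}$.*
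- *(ii) If each of these differences tends to zero almost surely along $n=2^k$, then for almost every $\pi$, under $P^\pi$, $(Y^n,S^n)\Rightarrow(B,V)$ and $X^n$ converges to $B\circ V^{-1}$.*

*For arbitrary $Y$, the analogue of (ii) for $S^n$ alone holds, with $W=1$.*

*Proof.* In (i), every subsequence has a further subsequence along which the countably many required functionals converge almost surely. Apply Lemma 4.1 under $P^\pi$.

In (ii), for almost every $\pi$ we obtain convergence along $n=2^k$. Write an arbitrary $m$ as $a_mn$, with $n$ a power of $2$ and $a_m\in[1,2)$. Then
$$Y^m_t=a_m^{-1}Y^n_{a_m^2t},\qquad S^m_t=(\rho_m/\rho_n)S^n_{a_m^2t}.$$
Along any subsequence with $a_m\to a$, this pair converges to $(a^{-1}B_{a^2\cdot},a^{-\alpha}V_{a^2\cdot})$, by monotonicity of $S^n$ and stochastic continuity of $V$. That limit has the law of $(B,V)$. Lemma 4.1 completes the proof. The argument for $S^n$ alone is the same. ∎

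## 5. Scaling limits on $\mathbb Z$

Write $\mathbf y\cdot f(\boldsymbol\lambda)=\sum_jy_jf(\lambda_j)$. To a characteristic pair we associate the continuous function
$$H(\mathbf y;\boldsymbol\lambda)=\mathbf y\cdot g(\boldsymbol\lambda)+\int\big(1-e^{-\mathbf y\cdot f(\boldsymbol\lambda)}\big)\,\mathbb F(df).\tag{5.1}$$
For fixed $\boldsymbol\lambda$, this is a Lévy–Khintchine representation on $[0,\infty)^k$. So $H$ determines $g$ and all finite-dimensional images of $\mathbb F$, and therefore determines the pair.

The functions $H_n$ are nondecreasing in every variable. Pointwise convergence $H_n\to H$ is therefore locally uniform. For $k=1$, concavity in $y$ and Jensen's inequality give
$$(1\wedge y)H_n(1;\lambda)\le H_n(y;\lambda)\le(1\vee y)H_n(1;\lambda),\qquad H_n(y;b\lambda)\le H_n(by;\lambda)\quad(b\ge1).\tag{5.2}$$
The same inequalities hold for $H$.

### 5.1. Convergence and identification

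Put $\Delta\ell(x)=(\ell(x,t_j)-\ell(x,t_{j-1}))_{j\le k}$. The exponential formula for Poisson processes, together with $\int\ell(x,t)\,dx=t$, gives
$$\mathbb E[\mathcal E(\phi)\mid B]=\exp\Big\{-\int H(\Delta\ell(x);\boldsymbol\lambda)\,dx\Big\}.\tag{5.3}$$
Taking $k=1$ and $\lambda\to0$ shows that $\phi$ is finite. It is then right-continuous by dominated convergence.

**Lemma 5.1.** *If $H(1;\infty)=\infty$, then $\phi$ is a regular clock. Otherwise $\mathbb P(\phi_1=0)>0$. If $H_n\to H$ along a subsequence, then $(Y^n,S^n)\Rightarrow(B,\phi)$ along it.*

*Proof.* Let $k=1$ and $\lambda\to\infty$ in (5.3), and in its analogue for a single increment $\phi_t-\phi_s$. By (5.2), $\mathbb P(\phi_t=\phi_s\mid B)$ is zero if $H(1;\infty)=\infty$, and positive otherwise. In the first case $\phi$ is also unbounded, because
$$\int H(\ell(x,t);1)\,dx\ge H(1;1)\int(1\wedge\ell(x,t))\,dx\xrightarrow[t\to\infty]{}\infty.$$

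Let $\ell^n(x,t)=n^{-1}L(\lfloor nx\rfloor,[0,\lfloor n^2t\rfloor))$, and define $\Delta\ell^n$ accordingly. Averaging (4.1) over $\pi$ gives
$$\mathbb E[\mathcal E(S^n)\mid Y]=\prod_{x\in\mathbb Z}\Big(1-n^{-1}H_n\big(\Delta\ell^n(x/n);\boldsymbol\lambda\big)\Big).\tag{5.4}$$
We use the invariance principle for local times [13]. It provides a coupling in which, almost surely, $Y^n\to B$ locally uniformly and $\ell^n(\cdot,t_j)\to\ell(\cdot,t_j)$ uniformly. In particular, the supports of these functions stay bounded. Since $H_n\to H$ locally uniformly, (5.4) converges almost surely to (5.3). Multiply by $W(Y^n)$ and take expectations. ∎

**Proposition 5.2.** *A characteristic pair with $H(1;\infty)=\infty$ is determined, among such pairs, by the law of $U^{g,\mathbb F}$.*

*Proof.* Suppose two pairs, with functions $H$ and $H'$, give the same law. By Lemma 4.2 they give the same law of $(B,\phi)$. Fix $\boldsymbol\lambda$ and put $J=H(\cdot;\boldsymbol\lambda)-H'(\cdot;\boldsymbol\lambda)$. By (5.3), almost surely
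$$\int J(\Delta\ell(x))\,dx=0\tag{5.5}$$
for all rational $t_1<\dots<t_k$. By continuity, the same holds for all real times. Fix a Brownian path with this property.

The function $J$ is continuous on $[0,\infty)^k$. It is $C^1$ on $(0,\infty)^k$, because $f(\lambda_j)e^{-y_jf(\lambda_j)}\le C(1\wedge f(1))$ locally uniformly there.

Given $\mathbf y\in(0,\infty)^k$, let $t_j$ be the first time at which $\ell(0,\cdot)$ reaches $y_1+\dots+y_j$. Then $\Delta\ell(0)=\mathbf y$ and $B_{t_k}=0$. The function
$$\eta_h(x)=\ell(x,t_k+h)-\ell(x,t_k)$$
is nonnegative and has integral $h$. As $h\downarrow0$, it tends to zero uniformly and its support shrinks to $\{0\}$. Apply (5.5) with last time $t_k+h$ and with last time $t_k$. By the mean value theorem,
$$0=\frac1h\int\big[J(\Delta\ell(x)+\eta_h(x)\mathbf e_k)-J(\Delta\ell(x))\big]\,dx\xrightarrow[h\downarrow0]{}\partial_kJ(\mathbf y).$$
Hence $J(\mathbf y)=J(y_1,\dots,y_{k-1},0)$. Induction on $k$ gives $H=H'$. ∎

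### 5.2. Compactness

**Lemma 5.3.** *Assume that*
$$\lim_{\lambda\to0}\limsup_nH_n(1;\lambda)=0.\tag{5.6}$$
*Then every subsequence has a further subsequence along which $H_n\to H$ and $n\mathbb P(\Psi_n\in\cdot)\to\mathbb F$, for some characteristic pair $(g,\mathbb F)$.*

*Proof.* Let $\mathcal K$ be the set of Bernstein functions $u$ on $(0,\infty)$ with $u(1)=1$, where $u(0+)>0$ is allowed. These functions are concave and satisfy $1\wedge\lambda\le u(\lambda)\le1\vee\lambda$. Bernstein functions are closed under pointwise limits [14, Chapter 3], so $\mathcal K$ is compact and metrizable.

Write $\Psi_n=ru$, with $r=\Psi_n(1)$ and $u\in\mathcal K$. Let $M_n$ be the law of $(r,u)$ multiplied by the density $n(1\wedge r)$. Since $(1-r/n)^n\le e^{-r}$, its mass is at most $CH_n(1;1)$. This is bounded, by (5.2) and (5.6). Pass to a subsequence along which $M_n\to M$ weakly on the compact space $[0,\infty]\times\mathcal K$.

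Fix $\mathbf y\ne0$ and $\boldsymbol\lambda$. Uniformly in the landscape,
$$1-\prod_j\big(1-\Psi_n(\lambda_j)/n\big)^{ny_j}=(1+o(1))\big(1-e^{-r\,\mathbf y\cdot u(\boldsymbol\lambda)}\big).$$
For $r\le\sqrt n$, this follows from $-\log(1-v)=v(1+O(v))$ and the concavity of $1-e^{-x}$. For $r>\sqrt n$, both sides tend to one uniformly.

The function $(1-e^{-r\,\mathbf y\cdot u(\boldsymbol\lambda)})/(1\wedge r)$ extends continuously to $[0,\infty]\times\mathcal K$. Therefore, with $g=\int_{\{r=0\}}u\,dM$,
$$H_n(\mathbf y;\boldsymbol\lambda)\to\mathbf y\cdot g(\boldsymbol\lambda)+\int_{\{0<r<\infty\}}\frac{1-e^{-r\,\mathbf y\cdot u(\boldsymbol\lambda)}}{1\wedge r}\,dM+M(r=\infty).$$
By (5.6), $M(r=\infty)=0$ and $u(0+)=0$ for $M$-almost every $(r,u)$. Hence $g\in\mathfrak F^*$. Let $\mathbb F$ be the image of $(1\wedge r)^{-1}\mathbf 1_{\{0<r<\infty\}}M$ under $(r,u)\mapsto ru$. Then $(g,\mathbb F)$ is a characteristic pair and $H_n\to H$.

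Both $M_n$ and $M$ are carried by $[0,\infty)\times(\mathcal K\cap\mathfrak F^*)$, so weak convergence also holds on this subspace. If $h$ is bounded, continuous and zero on $\{f(1)\le\delta\}$, then $h(ru)/(1\wedge r)$ is bounded and continuous there. This gives the second convergence. ∎

**Lemma 5.4.** *Let $\rho=q$ be regularly varying of index $-\alpha$. Then (5.6) holds and $\alpha\ge2$. Every limit pair in Lemma 5.3 satisfies $H(1;\infty)=\infty$ and*
$$aH(a;a^{-\alpha})=1\qquad(a>0).\tag{5.7}$$
*If $\alpha=2$, every limit pair has $\mathbb F=0$.*

*Proof.* Equation (2.2) at index $m$ can be written as
$$\frac mnH_n\Big(\frac mn;\frac{q_m}{q_n}\Big)=1.$$
Take $m=\lfloor an\rfloor$. For $a>1$ and $\lambda<a^{-\alpha}$, monotonicity gives $\limsup_nH_n(1;\lambda)\le1/a$. This proves (5.6), and passing to the limit gives (5.7).

For $a<1$, (5.7) gives $H(1;a^{-\alpha})\ge1/a$. So $H(1;\cdot)$ is unbounded and $\alpha>0$. For $a>1$, (5.2) and $H(1;1)=1$ give
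$$a^{-1}=H(a;a^{-\alpha})\ge H(a^{1-\alpha};1)\ge1\wedge a^{1-\alpha}.$$
Hence $\alpha\ge2$.

If $\alpha=2$, then (5.7) reads
$$1=a^2g(a^{-2})+\int a\big(1-e^{-af(a^{-2})}\big)\,\mathbb F(df).$$
For $a\le1$, concavity bounds the first term by $g(1)$ and the integrand by $a\wedge f(1)$. Letting $a\to0$ gives $g(1)\ge1$. Since $H(1;1)=1$, this forces $\mathbb F=0$. ∎

### 5.3. Proof of Theorem 2.3

**(a)$\Rightarrow$(b).** Work first with a scale $\rho$ for which (a) holds, with limit $U$. Suppose the left side of (5.6) exceeds some $\eta>0$. Then (5.2) and (5.4) give, for all $\lambda$ and $t$,
$$\liminf_n\mathbb Ee^{-\lambda S^n_t}\le\mathbb E\exp\Big\{-\eta\int(1\wedge\ell(x,t))\,dx\Big\}.$$
The right side tends to zero as $t\to\infty$, which contradicts (4.2). So (5.6) holds.

Consider any limit pair from Lemma 5.3. By Lemma 5.1 and (4.3), it satisfies $H(1;\infty)=\infty$. By Lemma 4.1, $U$ has the law of $U^{g,\mathbb F}$. Proposition 5.2 shows that the pair does not depend on the subsequence. Hence $H_n\to H$ along the whole sequence.

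The function $H(1;\cdot)$ is concave, nondecreasing and unbounded, and it vanishes at $0+$. It is thus strictly increasing and equals one at a unique point $\lambda_*$. Since $H_n(1;q_n/\rho_n)=1$, we get $q_n/\rho_n\to\lambda_*$. So $q$ is regularly varying, by Lemma 4.3. Also $H_n(\mathbf y;\boldsymbol\lambda q_n/\rho_n)\to H(\mathbf y;\lambda_*\boldsymbol\lambda)$. This proves (b) and the assertion about scales.

**(b)$\Rightarrow$(c).** Lemmas 5.4 and 5.3 apply. All limit pairs have the same $H$, and hence the same $\mathbb F$.

**(c)$\Rightarrow$(a).** Let $\rho=q$ and $m=\lfloor an\rfloor$. Then $\Psi_m=T_n\Psi_n$, where $T_nf(\lambda)=(m/n)f(\lambda q_m/q_n)$. We have $T_nf(1)\le Cf(1)$, and $T_nf_n\to\sigma_af$ whenever $f_n\to f$. For every test function $h$, the extended continuous mapping theorem gives
$$\int h\,d\mathbb F=\lim_n m\,\mathbb Eh(\Psi_m)=a\int h\circ\sigma_a\,d\mathbb F.$$
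This is (2.1).

Every limit pair in Lemma 5.3 has second component $\mathbb F$. By (2.1), the integral term of $aH(a;a^{-\alpha})$ equals $1-c$ for every $a$. So (5.7) becomes $a^2g(a^{-\alpha})=c$, that is, $g(\lambda)=c\lambda^{2/\alpha}$. The limit pair is therefore unique, and the triple is admissible by Lemma 5.4. Lemmas 5.1 and 4.1 show that $X^n$ converges to $U^{\alpha,c,\mathbb F}$.

**Uniqueness.** Any admissible triple satisfies $aH(a;a^{-\alpha})=H(1;1)>0$. As in Lemma 5.4, this implies $H(1;\infty)=\infty$. By Proposition 5.2, the law of the process determines $(g,\mathbb F)$. The same identity then determines $\alpha$, since $H(a;\cdot)$ is strictly increasing.

**Realization.** For $\alpha=2$, take $\pi_x=\delta_c$. Now let $\alpha>2$. The sets $A_j=\{f(1)>1/j\}$ have finite $\mathbb F$-measure. By (2.1), we can choose integers $k_j$ so large that
$$A=\bigcup_{j\ge1}\bigcup_{k\ge k_j}\sigma_{2^{-k}}A_j$$
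satisfies $\mathbb F(A)\le1$. For $a\in[1/2,1]$ we have $\sigma_aA_j\subset A_{2j}$. Writing $1/n=2^{-k}a$ with such an $a$, we see that each $f\ne0$ belongs to $\sigma_nA$ for all large $n$.

Sample $f$ from $\mathbb F|_A+(1-\mathbb F(A))\delta_0$, and define $\pi_0$ by
$$\hat\pi(\lambda)=\exp\{-f(\lambda)-c\lambda^{2/\alpha}-\lambda\}.$$
This is a probability measure on $[1,\infty)$. Take $\rho_n=n^{-\alpha}$, and let $\eta_n=\sum_jy_j(cn^{-1}\lambda_j^{2/\alpha}+n^{1-\alpha}\lambda_j)$. By (2.1),
$$H_n(\mathbf y;\boldsymbol\lambda)=n(1-e^{-\eta_n})+e^{-\eta_n}\int_{\sigma_nA}\big(1-e^{-\mathbf y\cdot f(\boldsymbol\lambda)}\big)\,\mathbb F(df).$$
By dominated convergence, this tends to $H(\mathbf y;\boldsymbol\lambda)$. Lemmas 5.1 and 4.1 complete the proof. ∎

### 5.4. Proof of Theorem 2.4

If $q$ has index $-2$, Lemmas 5.3 and 5.4 give condition (c) of Theorem 2.3 with $\mathbb F=0$ and $c=1$. This proves sufficiency in (i). Necessity in (i), and both directions of (ii), follow from Theorem 2.3 and the uniqueness of the triple.

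For (iii), we use the inequality
$$1-z^l\le(\mathbf 1_{\{l>0\}}+l/n)\big(1\wedge n(1-z)\big).$$
It gives $\mathbb ED_x^2\le Ce_x^2v_n/n$, where $e_x=\mathbb E[\mathbf 1_{\{L(x,I)>0\}}+L(x,I)/n]$. For the simple random walk, $e_x\le C$ and $\sum_xe_x\le Cn$. Lemma 4.4 then yields
$$\operatorname{Var}Q_n\le Cv_n.$$
By (2.2), $v_n\le C\delta+n\mathbb P(\Psi_n(1)>\delta)$. Thus $\mathbb F=0$ implies $v_n\to0$, and Lemma 4.5(i) applies. If $\sum_kv_{2^k}<\infty$, then $\mathbb F=0$ and $\sum_k\operatorname{Var}Q_{2^k}<\infty$, so Lemma 4.5(ii) applies.

Conversely, suppose that the quenched laws converge in probability to a deterministic law. Run two conditionally independent walks $X,\tilde X$ in the same landscape. Then $(X^n,\tilde X^n)$ converges to a pair of independent copies of $U$. By Lemmas 4.1 and 4.2, $(S^n_1,\tilde S^n_1)$ converges to a pair of independent copies of $\phi_1$.

We can also compute $\lim_n\mathbb Ee^{-S^n_1-\tilde S^n_1}$ as in (5.4), by adding the two local times. Comparing the two answers gives
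$$\mathbb E\exp\Big\{-\int H(\ell+\tilde\ell;1)\,dx\Big\}=\mathbb E\exp\Big\{-\int\big[H(\ell;1)+H(\tilde\ell;1)\big]\,dx\Big\},$$
where $\ell,\tilde\ell$ are independent Brownian local times at time $1$. On the other hand,
$$H(y;1)+H(y';1)-H(y+y';1)=\int(1-e^{-yf(1)})(1-e^{-y'f(1)})\,\mathbb F(df).$$
This is nonnegative, and it is positive when $\mathbb F\ne0$ and $y,y'>0$. Both local times are positive near the origin, so $\mathbb F=0$. ∎

## 6. Scaling limits in higher dimensions

### 6.1. Green function estimates

Let $G_n(x)=\sum_je^{-j/n^2}\mathbb P(Y_j=x)$, so that $\kappa_n=G_n(0)$.

**Lemma 6.1.** *The function $\kappa_n$ is slowly varying and $O(\log n)$. There is a sequence $(\delta_k)$ with $\sum_k\delta_k^2<\infty$ such that, for $n=2^k$,*
$$\frac1{n^2\kappa_n}\sum_xG_n(x)^2\le\delta_k,\qquad\frac1{n^2\kappa_n^3}\sum_xG_n(x)^4\le\delta_k^3.$$

*Proof.* After a group isomorphism, we may assume that the steps generate $\mathbb Z^d$, with $d\ge2$. Let $\chi$ be their characteristic function and $w=1-\chi$. Integrals and volumes refer to normalized Lebesgue measure on $[-\pi,\pi]^d$.

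Finitely many steps already generate $\mathbb Z^d$, and retaining only these gives $\operatorname{Re}w(\theta)\ge c|\theta|^2$. Since $d\ge2$,
$$|\{\operatorname{Re}w\le u\}|\le C_0u\qquad(u>0).\tag{6.1}$$
For $e^{-1}\le s<1$, the derivative of $\sum_js^j\mathbb P(Y_j=0)=\int(1-s\chi)^{-1}$ is therefore at most
$$\int(1-s+s\operatorname{Re}w)^{-2}\le\frac C{1-s}.$$
Hence $|\kappa_m-\kappa_n|\le C|\log(m/n)|$. Since $\kappa$ is nondecreasing, the first assertion follows whether or not $\kappa$ is bounded.

Let $n=2^k$ and $\eta=e^{1/n^2}-1\in[4^{-k},2\cdot4^{-k}]$. The Fourier transform of $G_n$ is $(1+\eta)/(\eta+w)$. For $j\ge0$, put
$$A_j=\{4^{-j}<|w|\le4^{1-j}\},\qquad a_j=4^j|A_j|,\qquad b_j=1+\sum_{i\le j}a_i^2.$$
The $A_j$ cover the torus up to a null set, and the $a_j$ are bounded by (6.1).

We first bound $\kappa_n$ from below. By (6.1), $\operatorname{Re}w\ge|A_j|/(2C_0)$ on at least half of $A_j$. For $j\le k$ we also have $|\eta+w|\le6\cdot4^{-j}$ on $A_j$. Thus
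$$\int_{A_j}\operatorname{Re}\frac1{\eta+w}\ge ca_j^2\qquad(j\le k).$$
The integrand is nonnegative everywhere and $\kappa_n\ge1$, so $\kappa_n\ge cb_k$. Moreover, with $b_{-1}=1$,
$$\sum_j\Big(\frac{a_j}{b_j}\Big)^2\le\sum_j\Big(\frac1{b_{j-1}}-\frac1{b_j}\Big)\le1.\tag{6.2}$$

For the upper bounds, note that $|\eta+w|\ge4^{-(j\wedge k)}$ on $A_j$, because $\operatorname{Re}w\ge0$. For $p\in\{4/3,2\}$, it follows that
$$\int|\eta+w|^{-p}\le\sum_ja_j4^{-j+p(j\wedge k)}\le n^{2(p-1)}\bar a_k,\qquad\text{where }\bar a_k=\sum_j4^{-|j-k|/3}a_j.$$
Plancherel's identity and the Hausdorff–Young inequality now give
$$\sum_xG_n(x)^2\le Cn^2\bar a_k,\qquad\sum_xG_n(x)^4\le C\Big(\int|\eta+w|^{-4/3}\Big)^3\le Cn^2\bar a_k^3.$$
So both estimates hold with $\delta_k=C\bar a_k/b_k$.

Finally, $b_j\le(1+C|j-k|)b_k$, since the $a_j$ are bounded and $b_k\ge1$. Hence
$$\delta_k\le C\sum_j(1+|j-k|)\,4^{-|j-k|/3}\,\frac{a_j}{b_j}.$$
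By (6.2), the right side is the convolution of a summable sequence with a square summable one. ∎

### 6.2. The annealed clock

Put $\Phi_n(\lambda)=n^2\Gamma_n(\lambda\rho_n)$. This function belongs to $\mathfrak F^*$, being a mixture of compositions of Bernstein functions. The ratio $\Gamma_m/\Gamma_n$ lies between $1$ and $\kappa_n/\kappa_m$. Therefore
$$\Gamma_m/\Gamma_n\to1\text{ uniformly}\qquad\text{if }m/n\to a\in(0,\infty).\tag{6.3}$$

**Proposition 6.2.** *Suppose that $\Phi_n(\lambda_j)\to\Phi(\lambda_j)<\infty$ for each $j\le k$, along a subsequence. Then, along it,*
$$\mathbb E[\mathcal E(S^n)\mid Y]\to\exp\Big\{-\sum_j(t_j-t_{j-1})\Phi(\lambda_j)\Big\}\quad\text{in probability}.$$

*Proof.* For $\lambda\in\{\lambda_1,\dots,\lambda_k\}$, let $z=\hat\pi(\lambda\rho_n)$ and $\Lambda(l)=\mathbb E[1-z^l]$. For a time interval $I$, put
$$Z_\lambda(I)=\sum_x\Lambda(L(x,I)).$$
Since $\Lambda$ is concave and $\Lambda(0)=0$, $Z_\lambda$ is subadditive in $I$.

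*The mean.* Write $Z_\lambda([0,N))=\sum_{i<N}\xi_i$, where $\xi_i=\Lambda(R_i+1)-\Lambda(R_i)$ and $R_i=L(Y_i,[0,i))$. By time reversal, $R_i$ has the law of $L(0,[1,i])$.

Let $\tau_m$ be an independent time with $\mathbb P(\tau_m\ge i)=e^{-i/m^2}$. Then $L(0,[1,\tau_m])$ is geometric on $\{0,1,\dots\}$ with mean $\kappa_m-1$. Hence
$$\mathbb E\xi_{\tau_m}=\mathbb E\big[(1-z)z^{L(0,[1,\tau_m])}\big]=\Gamma_m(\lambda\rho_n).$$
Taking $m=n/\sqrt u$ and using (6.3), we get
$$\sum_ie^{-ui/n^2}\,\mathbb E\xi_i\to\Phi(\lambda)/u\qquad(u>0).$$
By the continuity theorem for Laplace transforms, $\mathbb EZ_\lambda(I)\to t\Phi(\lambda)$ whenever $|I|/n^2\to t$.

*The law of large numbers.* By concavity, $\sum_{i\le j<N}\xi_j\le Z_\lambda([i,N))$. The right side depends only on the steps after time $i$, so it is independent of $\xi_i$. Therefore
$$\mathbb E[Z_\lambda(I)^2]\le2(\mathbb EZ_\lambda(I))^2.$$
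Suppose $|I|/n^2\to t$, and split $I$ into $M$ intervals $J_1,\dots,J_M$ of nearly equal length. The difference $\sum_iZ_\lambda(J_i)-Z_\lambda(I)$ is nonnegative, and its mean tends to zero. The $Z_\lambda(J_i)$ are independent, so their sum has variance at most $2t^2\Phi(\lambda)^2/M+o(1)$. Since $M$ is arbitrary, $Z_\lambda(I)\to t\Phi(\lambda)$ in probability.

*Several intervals.* By (4.1), the conditional expectation in the statement equals $\prod_x(1-\beta_x)$, where
$$\beta_x=\mathbb E\Big[1-\prod_j\hat\pi(\lambda_j\rho_n)^{L(x,I_j)}\Bigm|Y\Big].$$
Let $\lambda=\max_j\lambda_j$ and $I=\bigcup_jI_j$. On $[0,1]^k$, the function $\sum_j(1-s_j)-(1-\prod_js_j)$ is nonnegative and nonincreasing in each variable. Hence
$$0\le\sum_jZ_{\lambda_j}(I_j)-\sum_x\beta_x\le\sum_jZ_\lambda(I_j)-Z_\lambda(I),$$
and the right side tends to zero in mean. Thus $\sum_x\beta_x\to\sum_j(t_j-t_{j-1})\Phi(\lambda_j)$ in probability.

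It remains to show that $\max_x\beta_x\to0$. The inequality $(1\wedge lv)(1+\kappa_nv)\le(l+\kappa_n)v$ gives
$$\beta_x\le n^{-2}\big(L(x,I)+\kappa_n\big)\Phi_n(\lambda).$$
Since $\mathbb E\sum_xL(x,I)^2\le Cn^2\kappa_n=o(n^4)$, the maximum tends to zero in probability. ∎

We also record a one-sided consequence. For $0<K<\infty$,
$$\limsup_n\Phi_n(\lambda)>K\quad\Longrightarrow\quad\liminf_n\mathbb Ee^{-\lambda S^n_t}\le e^{-Kt}.\tag{6.4}$$
To see this, decrease $\rho_n$ along a subsequence until $\Phi_n(\lambda)=K$, and apply the proposition.

### 6.3. Proof of Theorem 2.5

**(a)$\Rightarrow$(b).** Let $\xi$ be the limit of $S^n_1$, and put $\Phi(\lambda)=-\log\mathbb Ee^{-\lambda\xi}$. This function is continuous and strictly increasing, with $\Phi(0+)=0$. By (6.4), $\Phi_n(\lambda)$ is bounded for each $\lambda$. Proposition 6.2 identifies all its limit points, so $\Phi_n\to\Phi$.

If $m/n\to a$, then (6.3) gives
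$$\Phi_m(\lambda)=(a^2+o(1))\,\Phi_n(\lambda\rho_m/\rho_n).$$
So $\rho_m/\rho_n$ cannot accumulate at $0$, nor, by symmetry, at $\infty$. Each limit point $r$ satisfies $\Phi(1)=a^2\Phi(r)$. Thus $r=r(a)$ is unique, decreasing and multiplicative, so $r(a)=a^{-\alpha}$ with $\alpha>0$. It follows that $\rho$ is regularly varying and $\Phi(\lambda)=\Phi(1)\lambda^{2/\alpha}$.

Since $\Phi_n(q_n/\rho_n)=1$, we obtain $q_n/\rho_n\to\Phi(1)^{-\alpha/2}$. This proves (b) and the assertion about scales.

**(b)$\Rightarrow$(c) and (e).** Let $\rho=q$ have index $-\alpha$. By (6.3), $\Phi_n(q_m/q_n)\to a^{-2}$ when $m/n\to a$. Concavity then gives $\Phi_n(a^{-\alpha})\to a^{-2}$. Since $\Phi_n(\lambda)\ge1\wedge\lambda$, we must have $\alpha\ge2$. Thus $\Phi_n(\lambda)\to\lambda^{2/\alpha}$.

Proposition 6.2 shows that $S^n$ converges to $V$ under $\mathbb P$. For centred bounded steps it gives $(Y^n,S^n)\Rightarrow(B,V)$ with independent components, because the conditional limit is deterministic.

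We now estimate $D_x$. The walk visits $x$ during $[0,\tau_n]$ with probability $G_n(x)/\kappa_n$. Given that it does, the number of visits is geometric on $\{1,2,\dots\}$ with mean $\kappa_n$. Also $\mathbb P(\tau_n\ge\lfloor n^2t_k\rfloor)\ge e^{-t_k}$. With $z_x=\hat\pi_x(\lambda q_n)$, this gives
$$D_x\le e^{t_k}\,\frac{G_n(x)}{\kappa_n}\,\zeta_x,\qquad\text{where }\zeta_x=\frac{\kappa_n(1-z_x)}{1+(\kappa_n-1)(1-z_x)}\in[0,1].$$
Moreover, $\mathbb E\zeta_x=\kappa_n\Phi_n(\lambda)/n^2\le C\kappa_n/n^2$. For $n=2^i$, Lemma 6.1 therefore gives
$$\sum_x\mathbb ED_x^2\le C\delta_i,\qquad\sum_x\mathbb ED_x^4\le C\delta_i^3.$$
By Lemma 4.4,
$$\sum_i\mathbb E(Q_{2^i}-\mathbb EQ_{2^i})^4\le C\sum_i(\delta_i^2+\delta_i^3)<\infty.$$
Lemma 4.5(ii) now proves (c), and also (e) when the steps are centred and bounded.

**(c)$\Rightarrow$(a) and (e)$\Rightarrow$(d).** Average over $\pi$.

**(d)$\Rightarrow$(a), with the same scale.** Comparing (4.2) with (6.4) for large $t$ gives $\lim_{\lambda\to0}\limsup_n\Phi_n(\lambda)=0$. Hence $(\Phi_n)$ is relatively compact in $\mathfrak F^*$.

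Along a subsequence with $\Phi_n\to\Phi$, Proposition 6.2 gives $(Y^n,S^n)\Rightarrow(B,V')$, where $V'$ is an independent subordinator with exponent $\Phi$. By (4.3), $\Phi(\infty)=\infty$, so $V'$ is a regular clock. By Lemmas 4.1 and 4.2, the law of the scaling limit determines that of $V'$. So $\Phi$ does not depend on the subsequence, and (a) follows. ∎

## 7. Applications

*Proof of Theorem 3.1.* By Theorem 2.4, it suffices to show that $q_n\sim(n^2\mu_n)^{-1}$. By monotonicity, this follows if, for every $t>0$,
$$n\,\mathbb E[1-\hat\pi(\rho_n)^n]\to t\qquad\text{for }\rho_n=t/(n^2\mu_n).\tag{7.1}$$
Let $m$ and $m_2$ be the first two moments of $\pi_0$. Then
$$n\rho_nm-\tfrac12n\rho_n^2m_2-\tfrac12(n\rho_nm)^2\le1-\hat\pi(\rho_n)^n\le n\rho_nm.$$
So (7.1) holds if there are events $E_n$ with the following properties:

1. $\mathbb E[m;E_n]\sim\mu_n$, and $m=o(n\mu_n)$ uniformly on $E_n$.
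2. $\mathbb E[m_2;E_n]=o(n^2\mu_n^2)$.
3. $n\,\mathbb E[1-\hat\pi(\rho_n)^n;E_n^c]\to0$.

*Transparent traps.* Take $E_n=\{\tau_0\le T\}$, with $T=\min(n^2,n^{1/a})\sqrt{\log n}$. Since $m=1-\tau_0^{-b}+\tau_0^a$, we have $\mathbb E[m;E_n]\sim c_0a\log T\sim\mu_n$. On $E_n$, we have $m\le2T^a=o(n\mu_n)$ and $m_2\le Tm$, where $T=o(n^2\mu_n)$. This gives properties 1 and 2.

For property 3, use $1-\hat\pi(\rho_n)\le\rho_n+\tau_0^{-b}$. The expression there is at most
$$n^2\rho_n+C\min(nT^{-a},n^2T^{-1}),$$
which tends to zero.

*The comb.* Write $N=N_0$. The moment formulas in [1, Section 8.2 and Lemma 8.3] give, as $N\to\infty$,
$$m\sim\frac{N^a}{2b\log N}\quad(b>0),\qquad m\sim N\quad(b=0).$$
They also give $m_2\le CN^{1+2a}$ for $b>0$. This bound holds for $b=0$ as well. Indeed, the second moment of a hitting time is at most twice its mean times the largest mean over starting points, and these are $O(N)$ and $O(N^2)$.

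Take $E_n=\{N\le T\}$, with $T=(n\sqrt{\log n})^{1/a}$. Then $n\mathbb P(E_n^c)\to0$, which gives property 3. Summing over $N$ gives $\mathbb E[m;E_n]\sim\mu_n$. On $E_n$, we have $m=O(n/\sqrt{\log n})$ if $b>0$, and $m=O(n\sqrt{\log n})$ if $b=0$. This gives property 1.

Finally, $\mathbb E[m_2;E_n]\le CT^{1+a}$. This is $o(n^2)$ if $b>0$, and $O(n^2\log n)$ if $b=0$. Property 2 follows in both cases. ∎
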